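\documentclass[11pt]{article}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathsf T}
\newcommand{\vp}{v_p}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of Sun's two-step supercongruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Ap\'ery-like numbers
\[
G_n=\sum_{k=0}^n4^k\binom{2n-2k}{n-k}^{2}\binom{2k}{k}.
\]
Settling a conjecture of Zhi-Hong Sun, Zheng recently showed that
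\[
G_{(p^2M-1)/2}-p^2G_{(M-1)/2}\in p^{2v_p(M)+3}\mathbb Z_p
\]
for all primes $p\equiv3\pmod4$ and all positive odd $M$.  We give a short
proof by formal power series.  A classical quadratic transformation splits
the twice-integrated generating function of $G_n$ into two series whose
coefficients are explicit products, and these products are estimated by
pairing their factors.  The argument treats $p=3$ together with the other
primes and needs no machine computation.  For $p>3$ it also determines the
difference modulo one further power of $p$.
\end{abstract}

\section{Introduction}

The integers
\[
G_n=\sum_{k=0}^n4^k\binom{2n-2k}{n-k}^{2}\binom{2k}{k}\qquad(n\ge0),
\]
with first values $1,12,164,2352,34596$, form an Ap\'ery-like sequence.
The first assertion below is Conjecture~2.6 of Sun \cite{Sun2020}, and the
whole theorem is due to Zheng \cite{Zheng}.

\begin{theorem}\label{thm:main}
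Suppose that $p$ is a prime with $p\equiv3\pmod4$.  For all odd $m\ge1$ and
all $r\ge2$,
\[
 G_{(mp^r-1)/2}\equiv p^2G_{(mp^{r-2}-1)/2}\pmod {p^{2r-1}}.
\]
In fact, every positive odd integer $M$ satisfies
\begin{equation}\label{eq:strong-main}
 G_{(p^2M-1)/2}-p^2G_{(M-1)/2}\in p^{2\vp(M)+3}\Zp .
\end{equation}
\end{theorem}

Our purpose is to prove this by elementary means.  On the way we obtain,
under the same hypotheses,
\begin{equation}\label{eq:refined}
 3\left\{G_{(p^2M-1)/2}-4^{(p^2-1)M}p^2G_{(M-1)/2}\right\}
 \in p^{2\vp(M)+4}\Zp ,
\end{equation}
which for $p>3$ is more precise by one power of $p$.

Congruences along the indices $(mp^r-1)/2$ were proved for Ap\'ery numbers,
with modulus $p^r$, by Stienstra and Beukers \cite{StienstraBeukers}.  The
quotients $G_n/16^n$ are the numbers $\widetilde J_2(n)$ of Kimoto and
Wakayama \cite{KimotoWakayama}, and the corresponding congruence modulo
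$p^r$ is formulated in \cite[(8.9)]{Kimoto}.  Sun determined $G_{(p-1)/2}$
modulo $p^2$ for $p>3$ \cite[Thm.~2.2]{Sun2020}.  The only earlier proof of
Theorem~\ref{thm:main} that we know is Zheng's.  It studies a transfer
operator on a Tate algebra through Fredholm determinants, the
Gross--Koblitz formula and a finite-field Dixon identity.  It is completed
by a long calculation with harmonic sums for $p\ge7$ and by a computer
certificate for $p=3$.

The proof below has three steps.  In Section~\ref{sec:representation} we
encode the $G_n$ in a series $\Psi$ and show that
\[
 3\Psi(x)=2\Psi_+\bigl(x\sqrt{1-x^2}\bigr)
 +\Psi_-\Bigl(\frac{x}{1-x^2}\Bigr),
\]
where each coefficient of $\Psi_\pm$ is a single product.  In
Section~\ref{sec:products} we prove a two-step congruence for these
products.  In Section~\ref{sec:proof} we carry it through the two
substitutions.  Schematically,
\[
 \text{paired factors}\Longrightarrow
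 \text{congruence for }\Psi_\pm\Longrightarrow
 \text{congruence for }\Psi\Longrightarrow
 \text{Theorem~\ref{thm:main}}.
\]
Each substitution creates one logarithmic error term.  The two errors cancel
because $\bigl(x\sqrt{1-x^2}\bigr)^2\cdot x/(1-x^2)=x^3$, and the same
relation is the source of the splitting.

The only results we quote are the hypergeometric transformations
\eqref{eq:classical}.  Several devices, however, are borrowed.  Transporting
congruences through a change of variable is the method of
\cite{StienstraBeukers,Beukers}.  Series $\sum c_Nx^N/N^2$ are used to
express congruences modulo $p^{2r}$ by Schwarz, Vologodsky and Walcher
\cite{SVW}, and Lemma~\ref{lem:taylor} is the Taylor estimate customary in
such arguments.  The pairing of factors is the one familiar from
Wolstenholme's theorem.  The normalization $\TT(N)$, its generating function
and the final removal of the power of $4$ are as in \cite{Zheng}.  What we
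add is the splitting and its use.

\section{The twice-integrated hypergeometric representation}
\label{sec:representation}

The letters $K,M,N$ always denote positive odd integers, and all power
series are formal.  We write $\theta=x\,d/dx$, and we shorten a subscript
$\eps=\pm1$ to its sign.  Define
\[
 \TT(N)=4^{1-N}G_{(N-1)/2},\qquad
 a(2k+1)=4^k\frac{(3/4)_k^2}{(k!)^2}
 =\prod_{j=1}^k\Bigl(\frac{4j-1}{2j}\Bigr)^2\quad(k\ge0),
\]
and form the series
\[
 \Psi(x)=\sum_N\frac{\TT(N)}{N^2}x^N,\qquad
 \Psi_\eps(x)=\sum_N\eps^{(N-1)/2}\frac{a(N)}{N^2}x^N,\qquad
 \Phi=\theta\Psi,\qquad \Phi_\eps=\theta\Psi_\eps .
\]
The two substitutions are
\begin{equation}\label{eq:u}
 u_+=x\sqrt{1-x^2},\qquad u_-=\frac{x}{1-x^2},
 \qquad\text{so that}\qquad u_+^2u_-=x^3 .
\end{equation}
Both belong to $x+x^2\mathbb Z[1/2][[x]]$.

\begin{lemma}[Splitting]\label{lem:splitting}
In $\mathbb Q[[x]]$ we have
\begin{equation}\label{eq:first-integral}
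 \Phi(x)=\Phi_+(u_+)=\Phi_-(u_-)
\end{equation}
and
\begin{equation}\label{eq:splitting}
 3\Psi(x)=2\Psi_+(u_+)+\Psi_-(u_-).
\end{equation}
\end{lemma}
\begin{proof}
For $s\in\mathbb Q$ let
$F_s(z)={}_2F_1(s,s;1;z)=\sum_{k\ge0}(s)_k^2z^k/(k!)^2$.
The defining sum for $G_n/16^n$ is the convolution of $\binom{2k}k4^{-k}$
with $\binom{2k}k^216^{-k}$.  Together with the definition of $a(N)$, this
gives
\begin{equation}\label{eq:derivatives}
 \Phi'(x)=\sum_{n\ge0}\frac{G_n}{16^n}x^{2n}
 =\frac{F_{1/2}(x^2)}{\sqrt{1-x^2}},\qquad
 \Phi_\eps'(x)=F_{3/4}(4\eps x^2).
\end{equation}
We use the following cases of Gauss's quadratic transformation and of the
transformations of Euler and Pfaff \cite[Sec.~3.1 and Thm.~2.2.5]{AAR}:
\begin{equation}\label{eq:classical}
\begin{gathered}
 F_{1/2}(z)=F_{1/4}\bigl(4z(1-z)\bigr),\qquad
 F_{1/4}(z)=(1-z)^{1/2}F_{3/4}(z),\\
 F_{1/2}(z)=(1-z)^{-1/2}F_{1/2}\Bigl(\frac z{z-1}\Bigr).
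\end{gathered}
\end{equation}
They imply
\[
 F_{1/2}(z)=(1-2z)F_{3/4}\bigl(4z(1-z)\bigr)
 =\frac{1+z}{(1-z)^{3/2}}F_{3/4}\Bigl(\frac{-4z}{(1-z)^2}\Bigr).
\]
Here the first equality combines the formulas of Gauss and Euler, and the
second comes from inserting the first into the right side of Pfaff's.
Take $z=x^2$ and divide by $\sqrt{1-x^2}$.  Since
\[
 u_+'=\frac{1-2x^2}{\sqrt{1-x^2}},\qquad u_-'=\frac{1+x^2}{(1-x^2)^2},
\]
the outcome, by \eqref{eq:derivatives}, is
$\Phi'(x)=\Phi_\eps'(u_\eps)u_\eps'$ for both signs.  Integrating from $0$
proves \eqref{eq:first-integral}.  Now \eqref{eq:first-integral} and
\eqref{eq:u} give
\[
 \theta\bigl\{2\Psi_+(u_+)+\Psi_-(u_-)\bigr\}
 =\Phi(x)\Bigl(2\frac{\theta u_+}{u_+}+\frac{\theta u_-}{u_-}\Bigr)
 =3\Phi(x)=3\theta\Psi(x).
\]
Neither side of \eqref{eq:splitting} has a constant term, so the two sides
are equal.
\end{proof}

\section{Paired finite products}\label{sec:products}

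From now on $p\equiv3\pmod4$ is a fixed prime and $\OO=\Zp[[x]]$.  Two
series in $\Qp[[x]]$ are called congruent modulo $p^2\OO$ if their
difference lies in $p^2\OO$; the series themselves need not be integral.

For a positive odd multiple $Q$ of $p$, introduce the $p$-adic units
\[
 P_\eps(Q)=\prod_{\substack{0<i<2Q,\ p\nmid i\\ i\equiv\eps\ (4)}}i,
 \qquad
 E(Q)=\prod_{\substack{0<j<Q,\ p\nmid j\\ j\text{ even}}}j .
\]

\begin{lemma}[Two pairings]\label{lem:pairings}
Modulo $Q^2\Zp$,
\[
 P_+(Q)P_-(Q)\equiv-E(Q)^2,\qquad
 \frac{P_-(pQ)}{P_+(pQ)}\equiv\frac{P_-(Q)}{P_+(Q)} .
\]
\end{lemma}
\begin{proof}
The factors of $P_+(Q)P_-(Q)$ are the numbers $Q\pm j$, where $j$ runs over
the factors of $E(Q)$.  The number of such $j$ is
$(Q-Q/p)/2=(Q/p)(p-1)/2$, which is odd.  Therefore
$P_+(Q)P_-(Q)=\prod_j(Q^2-j^2)\equiv-E(Q)^2$.

Because $2Q\equiv2\pmod4$ and $p\mid Q$, the involution $i\mapsto2Q-i$
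permutes the factors of $P_\eps(Q)$ and fixes none of them.  For an integer
$t$,
\[
 (i+2Qt)(2Q-i+2Qt)=i(2Q-i)+4Q^2t(t+1).
\]
Adding $2Qt$ to every factor thus leaves $P_\eps(Q)$ unchanged modulo $Q^2$.
The factors of $P_\eps(pQ)$ are the numbers $i+2Qt$ with $0\le t<p$, where
$i$ runs over the factors of $P_\eps(Q)$ if $t$ is even and over those of
$P_{-\eps}(Q)$ if $t$ is odd.  Hence
\[
 P_\eps(pQ)\equiv P_\eps(Q)^{(p+1)/2}P_{-\eps}(Q)^{(p-1)/2}\pmod{Q^2}.
\]
Divide the case $\eps=-1$ by the case $\eps=1$.
\end{proof}

\begin{proposition}[The two model series]\label{prop:model}
For $\eps=\pm1$,
\[
 \Phi_\eps\in\OO,\qquad
 p^2\Psi_\eps(x)\equiv\Psi_\eps(x^{p^2})\pmod{p^2\OO}.
\]
\end{proposition}
\begin{proof}
We first show that every positive odd $K$ satisfies
\begin{equation}\label{eq:a}
 a(K)\in\Zp,\qquad a(pK)\in p^2\Zp,\qquad
 a(p^2K)-p^2a(K)\in p^4K^2\Zp .
\end{equation}
For $K=2k+1$ let
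\[
 b_\eps(K)=\prod_{\substack{0<i<2K\\ i\equiv\eps\ (4)}}i
 \Bigg/\prod_{\substack{0<j<K\\ j\text{ even}}}j
 \;=\;\prod_{j=1}^k\frac{4j+\eps}{2j}
 \;=\;2^k\binom{k+\eps/4}{k}.
\]
This lies in $\Zp$, since $k+\eps/4\in\Zp$, and $a(K)=b_-(K)^2$.  In the
defining quotient the denominator has $k$ factors, while the numerator has
$k+1$ factors for $\eps=1$ and $k$ factors for $\eps=-1$.
As $p\equiv-1\pmod4$, the multiples of $p$ in the quotient defining
$b_\eps(pK)$ are exactly $p$ times the factors in the quotient defining
$b_{-\eps}(K)$.  Writing $Q=pK$, we obtain
\begin{equation}\label{eq:strip}
 b_-(Q)=p\,b_+(K)\frac{P_-(Q)}{E(Q)},\qquad
 b_+(Q)=b_-(K)\frac{P_+(Q)}{E(Q)} .
\end{equation}
The first two assertions of \eqref{eq:a} are now clear.  For the third,
use \eqref{eq:strip} to pass from $b_-(pQ)$ to $b_+(Q)$ and then to
$b_-(K)$.  The first congruence of Lemma~\ref{lem:pairings}, at $pQ$ and at
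$Q$, followed by the second, gives
\[
 \frac{a(p^2K)}{p^2a(K)}
 =\frac{P_-(pQ)^2}{E(pQ)^2}\cdot\frac{P_+(Q)^2}{E(Q)^2}
 \equiv\frac{P_-(pQ)}{P_+(pQ)}\cdot\frac{P_+(Q)}{P_-(Q)}
 \equiv1\pmod{p^2K^2\Zp}.
\]
This proves \eqref{eq:a}.

Induction on $\vp(N)$ in steps of two, using \eqref{eq:a}, shows that
$a(N)\in N\Zp$ for all $N$.  Thus $\Phi_\eps\in\OO$.  Finally, consider the
coefficient of $x^N$ in $p^2\Psi_\eps(x)-\Psi_\eps(x^{p^2})$.  Up to sign
it is
\[
 \frac{p^2a(N)}{N^2}\quad\text{if }p^2\nmid N,\qquad\qquad
 \frac{a(p^2K)-p^2a(K)}{p^2K^2}\quad\text{if }N=p^2K,
\]
where the second case uses $p^2K\equiv K\pmod4$.  By \eqref{eq:a}, both
numbers lie in $p^2\Zp$.
\end{proof}

\section{Change of variable and proof of the theorem}\label{sec:proof}

For a power series $f$, write $f^\sigma(x)=f(x^{p^2})$.

\begin{lemma}[Logarithmic error term]\label{lem:taylor}
Let $f=\sum_Nc_Nx^N/N^2$ with all $c_N\in\Zp$, and let $u\in x+x^2\OO$.
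Then
\[
 f(u^{p^2})\equiv f(u^\sigma)
 +(\theta f)(u^\sigma)\log\frac{u^{p^2}}{u^\sigma}\pmod{p^2\OO}.
\]
\end{lemma}
\begin{proof}
The series $w=u/x\in1+x\OO$ satisfies $w^{p^2}\equiv w^\sigma\pmod{p\OO}$.
Hence $u^{p^2}/u^\sigma=w^{p^2}/w^\sigma$ lies in $1+px\OO$, and its
logarithm $\ell$ lies in $px\OO$.  For $j\ge2$ the bound
$\vp(j!)\le(j-1)/2$ gives $\vp(p^j/j!)>1$, so $\ell^j/j!\in p^2\OO$.
It follows that
\[
 u^{p^2N}=(u^\sigma)^Ne^{N\ell}
 \equiv(u^\sigma)^N(1+N\ell)\pmod{p^2N^2\OO}.
\]
Multiply by $c_N/N^2$ and sum over $N$.  All the sums converge
$x$-adically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of \eqref{eq:refined}]
Put $\ell_\eps=\log(u_\eps^{p^2}/u_\eps^\sigma)$.  Substitute $u_\eps$ for
$x$ in Proposition~\ref{prop:model}; this substitution maps $p^2\OO$ into
itself.  Then apply Lemma~\ref{lem:taylor} to $f=\Psi_\eps$, noting that
$\Phi_\eps(u_\eps^\sigma)=\Phi^\sigma$ by \eqref{eq:first-integral}.
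The result is
\[
 p^2\Psi_\eps(u_\eps)\equiv\Psi_\eps(u_\eps^{p^2})
 \equiv\Psi_\eps(u_\eps^\sigma)+\ell_\eps\Phi^\sigma\pmod{p^2\OO}.
\]
Add twice the congruence for $\eps=1$ to the congruence for $\eps=-1$.
By \eqref{eq:splitting},
\[
 3p^2\Psi\equiv3\Psi^\sigma+(2\ell_++\ell_-)\Phi^\sigma\pmod{p^2\OO}.
\]
But $u_+^2u_-=x^3$, so $2\ell_++\ell_-=\log(x^{3p^2}/x^{3p^2})=0$.
Comparing coefficients of $x^{p^2M}$ and multiplying by $p^2M^2$, we find
\begin{equation}\label{eq:normalized}
 3\bigl\{\TT(p^2M)-p^2\TT(M)\bigr\}\in p^4M^2\Zp .
\end{equation}
Multiplication by $4^{p^2M-1}$ turns this into \eqref{eq:refined}.

Let $e=\vp(M)$.  The difference in \eqref{eq:strong-main} equals
\[
 \left\{G_{(p^2M-1)/2}-4^{(p^2-1)M}p^2G_{(M-1)/2}\right\}
 +p^2\bigl(4^{(p^2-1)M}-1\bigr)G_{(M-1)/2}.
\]
Since $\vp(3)\le1$, the first term lies in $p^{2e+3}\Zp$ by
\eqref{eq:refined}.  For the second, \eqref{eq:first-integral} and
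Proposition~\ref{prop:model} give $\Phi=\Phi_-(u_-)\in\OO$.  Thus
$\TT(M)/M\in\Zp$, that is, $p^e\mid G_{(M-1)/2}$.  Moreover
$4^{p^2-1}\equiv1\pmod p$ implies $4^{(p^2-1)M}\equiv1\pmod{p^{e+1}}$.
So the second term also lies in $p^{2e+3}\Zp$, and
\eqref{eq:strong-main} holds.  Sun's congruence is the case
$M=mp^{r-2}$, for which $2e+3\ge2r-1$.
\end{proof}

\begin{remark}
For $p>3$ and $M=1$, \eqref{eq:refined} reads
$G_{(p^2-1)/2}-p^2\equiv p^2(4^{p^2-1}-1)\pmod{p^4}$.  The exponent in
\eqref{eq:strong-main} is therefore attained at every such $p$ with
$2^{p-1}\not\equiv1\pmod{p^2}$.  At $p=3$ the factor $3$ in
\eqref{eq:normalized} cannot be omitted, because
$\TT(9)-9\TT(1)=-3^3\cdot5141/2^{14}$.
\end{remark}

\section*{Statements and Declarations}

\paragraph{Data and code availability.} The argument relies on no data and
no software.

\paragraph{Generative-AI disclosure.} Claude, an AI model made by
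Anthropic, worked out this proof and wrote the text.

\end{document}
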